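\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf The number of edges of an almost planar graph without triangles or without pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\renewcommand*{\proofname}{\bf Proof}
\newcommand{\df}{\operatorname{def}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\nopagebreak\noindent}

\begin{document}
\maketitle

\centerline{\sc Abstract}
Karpov proved that a bipartite almost planar (that is, 1-planar) graph on $v\ge4$ vertices has at most $3v-8$ edges if $v\ne6$ is even, and at most $3v-9$ edges otherwise. We show that it is enough to forbid one odd cycle. The same tight bounds hold for graphs without triangles and, if $v\ge6$, for graphs without 5-cycles. They fail for every longer odd cycle. We list all graphs with $3v-8$ edges in both classes. We also prove that a non-bipartite triangle-free almost planar graph has at most $3v-10$ edges, which is tight for all $v\ge9$.

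The last section gives the tight bound $3v-9$ for triangle-free graphs drawn with straight edges and right angle crossings.

\section{Introduction}

All graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\delta(G)$ for its minimum degree. The degree and the neighbourhood of a vertex $u$ are $d(u)$ and $N(u)$. Forbidden cycles need not be induced.

\begin{defin}
A graph is {\it almost planar}, or {\it $1$-planar}, if it has a plane drawing with at most one crossing on each edge. The {\it deficiency} of a graph $G$ is $\df(G)=3v(G)-e(G)$.
\end{defin}

An almost planar graph on $v\ge3$ vertices has at most $4v-8$ edges, see~\cite{PT}. Karpov~\cite{K} proved that for bipartite almost planar graphs on $v\ge4$ vertices the maximum is
$$\beta(v)=\begin{cases}3v-8&\text{for even } v\ne6,\\ 3v-9&\text{for odd $v$ and for } v=6.\end{cases}$$
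Bounds that depend on the sizes of the parts were given in~\cite{CPS,HOD}. For triangle-free almost planar graphs, Bekos et al.~\cite{B} obtained the bound $3v-6$. Zhang, Huang and Dong~\cite{ZHD} recently lowered it to $3v-8$. This is tight for even $v\ge8$, but leaves a gap for odd $v$. We know of no earlier exact edge bound for almost planar graphs without 5-cycles.

We find all odd cycles whose absence alone implies Karpov's bound.

\begin{thm}\label{main}
The maximum number of edges of an almost planar graph on $v$ vertices without cycles of length $\ell$ equals $\beta(v)$ if $\ell=3$ and $v\ge4$, and if $\ell=5$ and $v\ge6$. For every $\ell\ge7$ and $v\ge4$ it is greater than $\beta(v)$.
\end{thm}

The graphs with $3v-8$ edges can be listed explicitly.

\begin{defin}
Let $k\ge2$, $m\ge1$ and $t$ be integers. If $m=1$ and $k\ge3$, we require $t\not\equiv0,\pm1\pmod k$. The graph $B(k,m,t)$ has vertex set $\mathbb Z_{2k}\times\{1,\dots,m\}$. Vertices $(i,a)$ and $(j,b)$ are adjacent in the following cases:
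\begin{itemize}
\item $i-j=\pm1$ and $|a-b|\le1$;
\item $i+j=\pm1$ and $a=b=1$;
\item $i+j=2t\pm1$ and $a=b=m$.
\end{itemize}
\end{defin}

This graph has even order, and the parity of $i$ shows that it is bipartite.

\begin{thm}\label{extr}
Let $G$ be an almost planar graph which has no triangles and $v(G)\ge4$, or has no $5$-cycles and $v(G)\ge6$. Then $e(G)=3v(G)-8$ if and only if $G$ is isomorphic to some $B(k,m,t)$.
\end{thm}

By the next theorem, the extremal triangle-free graphs are bipartite for odd $v$ as well.

\begin{thm}\label{nonbip}
The maximum number of edges of a non-bipartite triangle-free almost planar graph on $v$ vertices is $3v-10$ for $v=5$ and for all $v\ge9$. For $v=6,7,8$ it is $3v-11$.
\end{thm}

Our proofs do not use the bounds of~\cite{K,B,ZHD}. They rest on a form of Euler's formula (Lemma~\ref{count}), which is related to the density formula of~\cite{KK} and to the edge-count formula of~\cite{ZHD}. The reduction to minimum degree~4 and the decomposition of an extremal drawing into strips and rings are Karpov's ideas~\cite{K}.

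For small orders we use three classical facts about arbitrary graphs on $v$ vertices. A triangle-free graph has at most $\lfloor v^2/4\rfloor$ edges (Mantel's theorem). If it is not bipartite, it has at most $\lfloor (v-1)^2/4\rfloor+1$ edges~\cite{E}. A graph without 5-cycles has at most 7 edges for $v=5$, and at most $\lfloor v^2/4\rfloor$ edges for $v\ge6$, see~\cite{FG}.

\section{Drawings of a graph}

We draw graphs on the sphere. Until Section~\ref{rac}, every drawing satisfies two conditions.

\smallskip
$1^\circ$. {\it Each edge contains at most one crossing.}

$2^\circ$. {\it No edge crosses itself, and edges with a common end do not cross.}

\smallskip\noindent
Every almost planar graph has such a drawing~\cite[Lemma~1]{K}. As in~\cite{K}, an edge without a crossing is called {\it simple}.

\smallskip
{\sf In this section $G$ is connected, $\delta(G)\ge2$, and a drawing of $G$ is fixed.}

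\smallskip
The vertices and the crossings are the {\it nodes} of a simple connected plane graph. By {\it faces} we mean the faces of this plane graph, and $|F|$ is the length of the boundary walk of $F$. A face with $|F|\le5$ is bounded by a cycle. A face with $|F|\ge5$ is {\it big}. By $1^\circ$, two crossings are never consecutive on a face. A 3-face without crossings is an {\it empty triangle}.

\begin{defin}
Let $x$ be the crossing of edges $ac$ and $bd$. The vertices $a,b,c,d$ are its {\it ends}, and the four angles at $x$ are its {\it corners} $ab$, $bc$, $cd$, $da$. A corner is {\it closed} if it lies in a 3-face, and {\it open} otherwise.

The {\it type} of $x$ is its number of closed corners. A crossing of type 2 is {\it straight} if its closed corners are opposite, and {\it bent} otherwise. The common end of the closed corners of a bent crossing is its {\it apex}.

An open corner is {\it short} if a neighbouring corner is closed. In a crossing of type~1, the corner opposite to the closed one is {\it long}.
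\end{defin}

The ends of a closed corner are joined by a simple edge. So the ends of a short corner are joined by a path of length~2, with one simple edge and one edge through $x$. The ends of a long corner are joined by a path of length~3. The ends of a straight crossing lie on a 4-cycle, formed by two simple and two crossed edges.

\begin{defin}
For a vertex $u$, let $q(u)$ be the number of angles at $u$ that do not lie in 3-faces. If $q(u)\ge1$, these angles cut the cyclic sequence of edges at $u$ into $q(u)$ intervals, called {\it fans}. A crossed edge that forms a fan by itself is {\it bare at $u$}.
\end{defin}

Thus a crossed edge is bare at $u$ exactly when both corners of its crossing with end $u$ are open. Two crossed edges are never consecutive in a fan.

\begin{lem}\label{count}
Let $r$ be the number of empty triangles. Then
\begin{equation}\label{id}
2(\df(G)-8)=\sum_{u\in V(G)}(q(u)-2)+r+\sum_{F\ \rm big}2(|F|-4).
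\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the number of 3-faces, and let $S$ be the sum of $|F|-4$ over the big faces. Each crossing adds one node and two edges to the plane graph. Hence Euler's formula gives $S-T=4v(G)-2e(G)-8$. A 3-face contains at most one crossing, so $\sum q(u)=2e(G)-2T-r$. The right side of~(\ref{id}) is therefore
$$2e(G)-2v(G)+2(S-T)=6v(G)-2e(G)-16.$$
\end{proof}

\begin{lem}\label{bare}
Let $d(u)\ge4$ and $q(u)=2$, and let $u$ lie on no big face. Suppose that an edge bare at $u$ crosses an edge $bd$. Let $uu_1,\dots,uu_s$ be the simple edges of the other fan at $u$, in their order. Then, up to exchanging $b$ and $d$, both $u_1b$ and $u_sd$ are edges.
\end{lem}

\begin{proof}
Let $x$ be the crossing. The other fan has at least three edges. The face between the bare edge and the first edge of that fan is, say, $uxby$. If this first edge is simple, then $y=u_1$. Otherwise $y$ is a crossing whose corners with end $u$ are $ub$ and $uu_1$. In both cases $u_1b$ is an edge. The argument for $u_sd$ is the same.
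\end{proof}

For each open corner $ab$ of a crossing $x$, draw a curve from $a$ to $b$ inside the face of this corner, close to the path $axb$. We call it a {\it virtual side}. The virtual sides of $x$ and the simple edges of its closed corners bound a quadrangle, the {\it tile} of $x$. A face $F$ with $|F|\ge4$ is {\it odd} if $|F|$ plus the number of long corners in $F$ is odd.

\begin{lem}\label{parity}
Suppose that there are no empty triangles and that every crossing is straight or of type~$1$. Then the number of odd faces is even. If it is zero, then $G$ is bipartite.
\end{lem}

\begin{proof}
Consider the plane multigraph formed by the simple edges and the virtual sides. Give weight 1 to simple edges, weight 2 to the sides of short corners, and weight 3 to the sides of long corners. The weights around a tile are $1,2,1,2$ or $1,2,3,2$. So the faces of odd total weight correspond to the odd faces of the drawing, and their number is even.

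If there are none, every cycle has even weight. We can then colour the vertices with two colours so that exactly the edges of odd weight join different colours. Any two consecutive sides of a tile have odd total weight. Hence the crossed edges also join different colours.
\end{proof}

\section{Proof of the bounds}

\subsection{Tight drawings}

\begin{defin}
A drawing of a connected graph with minimum degree at least~4 is {\it tight} if all crossings are straight, there are no empty triangles and no big faces, and $q(u)=2$ for every vertex $u$.
\end{defin}

In a tight drawing each fan contains exactly one simple edge.

\begin{lem}\label{struct}
A graph with a tight drawing is isomorphic to some $B(k,m,t)$.
\end{lem}

\begin{proof}
Every vertex has exactly two simple edges. So the simple edges form disjoint cycles covering all vertices, and these cycles divide the sphere into regions.

In a 4-face with two crossings we identify the two virtual sides. In a 4-face with one crossing, the virtual side cuts off a triangle with two simple sides; call their common vertex its tip. Each tile has two opposite virtual sides. Gluing along virtual sides, we see that each region is one of the following:
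\begin{itemize}
\item a 4-face without crossings;
\item a {\it strip}, that is, a row of tiles with a triangle at each end;
\item a {\it ring}, that is, a closed chain of tiles.
\end{itemize}
Regions of the first two kinds are discs bounded by one even cycle. A ring on the sphere is an annulus bounded by two cycles of equal length. The adjacency graph of the regions is a tree with degrees at most 2, hence a path. Thus the cycles $Z_1,\dots,Z_m$ have a common length $2k$, consecutive cycles bound a ring, and the two remaining regions are discs bounded by $Z_1$ and by $Z_m$.

Label $Z_1$ cyclically by $\mathbb Z_{2k}$. If $k\ge3$, start at a tip of the first strip. Carry the labels through the rings along the virtual sides. The cycles and rings give the edges of the first kind in the definition of $B(k,m,t)$. For $k=2$ there are no other edges.

Let $k\ge3$. In a strip with a tip labelled $t$, the virtual sides join $t+i$ to $t-i$. So its crossed edges join the non-consecutive labels with sum $2t\pm1$. This gives the other two kinds of edges. If $m=1$, the two strips cannot contain the same edge, whence $t\not\equiv0,\pm1\pmod k$.
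\end{proof}

Call a vertex {\it visible} from a face $F$ if it lies on $F$ or on a face sharing a simple edge with $F$. A new edge that starts inside $F$ can end only at a visible vertex.

\begin{lem}\label{visible}
A tight drawing has the following properties.

$1)$ If two simple edges are consecutive at a vertex, then each has a $3$-face on its other side. Every edge lies on a $4$-cycle.

$2)$ All vertices visible from a face $F$ lie on one $4$-cycle.

$3)$ If an edge $ac$, or a half of it, lies on the boundary of $F$, then every vertex visible from $F$ is adjacent to $a$ or to $c$.
\end{lem}

\begin{proof}
1) Let simple edges $pa$ and $pb$ be consecutive at $p$. Each of the two fans at $p$ begins with one of them, and so has at most two edges. As $d(p)\ge4$, both fans have exactly two edges. This gives 3-faces $pax$ and $pbx'$. The remaining face at $p$ has the form $pxyx'$, and therefore
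\begin{equation}\label{common}
\text{$ay$ is an edge through $x$, and $y$ is adjacent to $b$.}
\end{equation}
Each simple edge of a 4-face is consecutive with another simple edge of that face. Hence every simple edge borders a 3-face. So every edge lies on the 4-cycle of a straight crossing.

2) By item 1, from a 4-face only its own vertices are visible. From a 3-face only the vertices of the face across its simple edge are visible. The vertices of any face lie on a 4-cycle. For a 4-face with one crossing we use the path of its short corner, and the other cases are immediate.

3) If $ac$ is simple, all visible vertices lie on one face containing $ac$, and the 4-cycle from item 2 passes through $ac$.

Let $ac$ have a crossing $x$, with the half $ax$ on $F$. Every end of $x$ is adjacent to $a$ or to $c$. If $F$ is a 4-face, any other vertex of $F$ is adjacent to $a$. Otherwise $F$ is a 3-face $pax$. Let $b\ne a$ be a visible vertex not adjacent to $a$. Then $a,p,b$ are consecutive on the face across $pa$. By~(\ref{common}), the vertex $c=y$ is adjacent to $b$.
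\end{proof}

\subsection{Graphs without triangles}

A drawing of a triangle-free graph has no empty triangles. As noted in~\cite{B}, it also has no two neighbouring closed corners. So every crossing is straight or of type 0 or 1. Every fan contains at most one simple edge, and hence at most three edges. Therefore
\begin{equation}\label{third}
q(u)\ge d(u)/3 .
\end{equation}
Call a vertex {\it special} if some edge is bare at it. All four ends of a crossing of type 0 are special, and so are both ends of a long corner.

Let $u$ be special, with $d(u)\ge4$ and $q(u)=2$. Its second fan consists of a simple edge between two crossed edges. If $u$ lay on no big face, Lemma~\ref{bare} would give a triangle $u_1bd$. Thus
\begin{equation}\label{special}
\text{such a vertex $u$ lies on a big face, between two crossings.}
\end{equation}

\begin{lem}\label{tf}
Let $G$ be a triangle-free almost planar graph with $v(G)\ge4$. Then $\df(G)\ge8$. If $\df(G)=8$ and $v(G)\ge5$, then every drawing of $G$ is tight.
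\end{lem}

\begin{proof}
We use induction on $v(G)$. Mantel's theorem gives $\df(G)\ge8$ for $v(G)=4$, and $\df(G)\ge9$ for $v(G)=5,6,7$. Let $v(G)\ge8$ and fix a drawing.

If $d(u)\le3$, then $\df(G)=\df(G-u)+3-d(u)\ge8$. Equality requires that $d(u)=3$ and that the inherited drawing of $G-u$ is tight. By Lemma~\ref{visible}, the three neighbours of $u$ then lie on a 4-cycle. Two of them are adjacent, which is impossible.

Let $\delta(G)\ge4$. If $G$ is disconnected, then $\df(G)\ge16$ by induction. Otherwise all terms on the right of~(\ref{id}) are nonnegative by~(\ref{third}), so $\df(G)\ge8$. In the case of equality there are no big faces, and $q(u)=2$ for all $u$. By~(\ref{special}) no vertex is special, so all crossings are straight.
\end{proof}

\begin{lem}\label{stab}
A triangle-free almost planar graph $G$ with $\df(G)\le9$ is bipartite.
\end{lem}

\begin{proof}
Take a counterexample $G$ of minimum order and fix its drawing. The 5-cycle has deficiency 10, so $v(G)\ge6$. Every component has positive deficiency, so $G$ is connected by minimality.

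\step{1}{Every vertex $u$ of degree at most $3$ has exactly three edges, all crossed.}
By minimality $G-u$ is bipartite. Fix its proper 2-colouring. The neighbours of $u$ are pairwise non-adjacent, and both colours occur among them.

If $d(u)=2$, then $\df(G-u)\le8$ and the drawing of $G-u$ is tight. The two neighbours lie on a 4-cycle and have different colours. So they are adjacent, a contradiction.

Hence $N(u)=\{a,b,c\}$, where $a,b$ have one colour and $c$ has the other. If $uc$ is simple, contract it. We get an almost planar bipartite graph $G-u+ac+bc$ of deficiency at most 7, contrary to Lemma~\ref{tf}.

Suppose that $ua$ is simple; the case of $ub$ is symmetric. The graph $H=G-u+ac$ is bipartite and $\df(H)\le8$, so any drawing of $H$ is tight.

If $uc$ is not crossed by an edge incident to $a$, draw $ac$ along the path $auc$. The curve $ub$ shows that $b$ is visible from a face bordering $ac$. By Lemma~\ref{visible}, $b$ is adjacent to $a$ or to $c$, a contradiction.

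If $uc$ is crossed by an edge $aa'$ at $x$, delete $u$ and draw $ac$ close to the path $axc$, without crossings. Now $aa'$ and $ac$ are simple and consecutive at $a$. The point $u$ lies in the face on the other side of $aa'$, which is a 3-face by Lemma~\ref{visible}. Its only simple edge is $aa'$, and the curve $ub$ does not cross this edge. Hence $b=a'$, contrary to the non-adjacency of $a$ and $b$.

\step{2}{Counting.}
By step 1, every vertex $u$ of degree 3 has $q(u)=3$. With~(\ref{third}) this gives $q(u)\ge2$ for all $u$. So the terms on the right of~(\ref{id}) are nonnegative, and their sum is at most 2.

Suppose that there is a big face. Then it is the only one, it has length 5, and $q(u)=2$ for all $u$. At most one vertex of this face lies between two crossings. By~(\ref{special}), at most one vertex is special, so all crossings are straight. The 5-face is then the only odd face, contrary to Lemma~\ref{parity}.

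So there are no big faces. By~(\ref{special}), every special vertex $u$ has $q(u)\ge3$. Hence at most two vertices are special, and no crossing has type 0. By Lemma~\ref{parity} there are at least two odd faces, and each contains a long corner.

All long corners have the same two ends $c,d$, and $q(c)=3$. Each of them gives an edge bare at $c$, so there are two or three of them. Any two of the three fans at $c$ are neighbours. Hence there is a face $cxyx'$ in which $x$ and $x'$ are crossings of type 1. If $y\ne d$, the edge $yd$ passes through both $x$ and $x'$, which is impossible. So $y=d$. This face then contains two long corners and is not odd. At most one long corner remains, so at most one face is odd, a contradiction.
\end{proof}

\subsection{Graphs without 5-cycles}

Here inequality~(\ref{third}) may fail, and the terms $q(u)-2$ in~(\ref{id}) may be negative. We compensate for them by discharging.

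\begin{lem}\label{five}
An almost planar graph $G$ without $5$-cycles, with $v(G)\ge6$ and $\df(G)\le8$, has no triangles.
\end{lem}

\begin{proof}
Let $G$ be a counterexample of minimum order. The bounds from~\cite{FG} give $v(G)\ge8$. By those bounds, minimality and Lemma~\ref{tf}, every subgraph $H$ with $5\le v(H)<v(G)$ has $\df(H)\ge8$. We shall often use that no set $N(u)$ contains a path on four vertices.

\step{1}{Reductions.}
Suppose that $d(u)\le3$. Then $G-u$ is triangle-free by minimality, and its drawings are tight. A triangle of $G$ consists of $u$ and an edge of $G-u$. This edge lies on a 4-cycle of $G-u$, and we get a 5-cycle. Hence $\delta(G)\ge4$.

Suppose that at most two vertices separate $G$. Then $G$ is a union of two smaller subgraphs with at most two common vertices, each of order at least 5. This gives $\df(G)\ge8+8-6$. Hence $G$ is 3-connected.

Fix a drawing with the fewest crossings. Then
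\begin{equation}\label{P}
\text{the ends of an open corner are not adjacent.}
\end{equation}
Indeed, let the ends of a corner $ab$ of a crossing $x$ be adjacent. The edge $ab$ is simple, since otherwise we could redraw it along $axb$. Consider the side of the closed curve $axba$ that contains the corner. It has no vertices, since $\{a,b\}$ would separate them from the other ends of $x$. So this side is a 3-face.

\step{2}{Three properties of faces.}
(A) {\it If an open corner $ab$ of a bent or type~$3$ crossing $x$ lies in a $4$-face $axby$, then $y$ is a crossing of type~$0$.}

Let $c,d$ be the other ends of $x$. The four ends span $a$--$b$ paths of lengths 2 and~3. So no $a$--$b$ path of length 2 or 3 avoids $\{c,d\}$. If $y$ were a vertex, $ay$ and $by$ would be simple, and $ayb$ would be such a path. Hence $y$ is the crossing of some edges $aa'$ and $bb'$. By~(\ref{P}), every edge between $\{a,b\}$ and $\{c,d\}$ is simple or passes through $x$. So $a',b'\notin\{c,d\}$. Any closed corner of $y$ now gives a forbidden path $aa'b$, $ab'b$ or $aa'b'b$.

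\smallskip\noindent
(B) {\it If a long corner $ab$ of $x$ lies in a $4$-face $axby$, then $y$ is a crossing whose edges are bare at $a$ and at $b$.}

By~(\ref{P}), neither of the other ends of $x$ is adjacent to both $a$ and $b$. Any other common neighbour of $a$ and $b$ would give a 5-cycle. So $y$ is not a vertex, and its corner $ab$ is not short.

\smallskip\noindent
(C) {\it A $5$-face contains at most one short corner.}

Let both corners in a face $axyx'b$ be short, with paths $apy$ and $yp'b$. By~(\ref{P}), $p\ne b$ and $p'\ne a$. Since $apyp'b$ is not a 5-cycle, $p=p'$. The edge $py$ cannot pass through both $x$ and $x'$, so it is simple. Then both crossings have a closed corner $py$, and $d(y)=3$, a contradiction.

\step{3}{Poor vertices.}
Call $u$ {\it poor} if $q(u)\le1$. Let $uu_1,\dots,uu_s$ be the simple edges at a poor vertex $u$. We list them in the order of its fan if $q(u)=1$, and cyclically if $q(u)=0$.

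Between $uu_i$ and $uu_{i+1}$ there is either an empty triangle or one crossed edge, which crosses $u_iu_{i+1}$. We call this triangle or crossing a {\it link} of $u$. A crossing that is a link of $u$ is bent with apex $u$, or has type 3 or 4. In all cases $u_i$ and $u_{i+1}$ are adjacent, so $s\le3$. Since $d(u)\ge4$, we have $s\ge2$.

If $q(u)=0$, then $s=3$, as otherwise $u_1u_2$ would be crossed twice. So $u,u_1,u_2,u_3$ span $K_4$. No other vertex has two neighbours in this $K_4$. Hence each of the three links is an empty triangle or a bent crossing.

Let $q(u)=1$, and let $F_u$ be the face at $u$ with $|F_u|\ge4$. A crossed edge that is first or last in the fan is a {\it wing} of $u$. Let a wing $uw$ next to $uu_1$ cross $u_1y$. The corner $uy$ lies in $F_u$, so $y\notin N(u)$. The corner $wy$ is open, since otherwise $uwyu_1u_2$ is a 5-cycle. Thus $u_1y$ is bare at $y$, and $y$ is not poor.

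The crossing on the wing therefore has type 1 or is bent. In the latter case we call the wing {\it bent}. Then $wu_1\dots u_s$ is a path in $N(u)$, so $s=2$ and no other wing of $u$ is bent.

\smallskip\noindent
(D) {\it Let $u$ have a wing and let $|F_u|=4$. Then $s=2$, the edge $u_1u_2$ lies in a second triangle of $G$, and the edges $uu_1$, $uu_2$ do not.}

Indeed, the vertex $y$ of $F_u$ opposite to $u$ is adjacent to $u_1$ and $u_s$, but not to $u$. If $s=3$, then $yu_1u_2uu_3$ is a 5-cycle. If $s=2$ and $uu_1$ lies in a second triangle $uu_1z$, then $yu_1zuu_2$ is a 5-cycle. The edge $uu_2$ is treated in the same way.

\step{4}{Discharging.}
Give charge $q(u)-2$ to each vertex $u$, charge 1 to each empty triangle, and charge $2(|F|-4)$ to each big face $F$. By~(\ref{id}), the total is at most 0.

Call an angle at a vertex {\it paying} if it lies between a bare edge and a crossed edge whose fan has at most two edges. First we apply two rules.

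\smallskip
R1. A big face gives 1 to each short corner in it.

R2. A vertex gives $1/2$ to each of its paying angles.

\smallskip
A big face keeps a positive charge. For $|F|=5$ this follows from (C), and for $|F|\ge6$ from $2(|F|-4)>|F|/2$.

A vertex $u$ with a paying angle keeps a nonnegative charge. Indeed, $q(u)\ge3$ because $d(u)\ge4$. If $q(u)\ge4$, then $q(u)-2\ge q(u)/2$. If $q(u)=3$, at most two angles are paying. Otherwise two fans would be bare edges, and the third would consist of two consecutive crossed edges.

Let $ab$ be an open corner of a bent or type 3 crossing $x$. Suppose that the fan at $a$ containing the edge through $x$ has at most two edges. If the face of this corner is big, the corner has received 1. Otherwise, by (A), the angle of this face at $a$ is paying. To {\it collect at $(ab,a)$} means to take $1/2$ from this corner or from this angle, respectively. Now every poor vertex $u$ receives charge by four rules.

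\smallskip
R3. For each bent link of $u$, let $a$ be the end opposite to $u$. Then $u$ collects at $(ab,a)$ for both open corners $ab$.

R4. Let $q(u)=1$, and let the simple edge $ua$ be first or last in the fan. If a link of $u$ has type 3 and open corner $ab$, then $u$ collects at $(ab,a)$. (Here the fan at $a$ has exactly two edges.)

R5. Let $q(u)=1$ and let $F_u$ be big. For each wing, $u$ takes charge from the corner of its crossing in $F_u$ at $u$. It takes $1/2$ if the wing is bent, and 1 otherwise.

R6. From each empty triangle containing $u$, the vertex $u$ takes
\begin{itemize}
\item[(i)] 1, if $q(u)=0$;
\item[(ii)] 1, if $q(u)=1$, $u$ has a wing and $|F_u|=4$;
\item[(iii)] $1/2$, if $q(u)=1$, $u$ has no wing and has a link of type 3.
\end{itemize}

We check that no source is overdrawn. A paying angle is used only if one of its edges has a crossing of type 0 and the other has a bent or type 3 crossing. The latter crossing and the angle determine the recipient, so the angle is used at most once.

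A corner of a type 1 crossing loses at most 1 by R5, since only one of its ends can be poor. A corner of a bent crossing loses at most $1/2$ by R3 and $1/2$ by R5. A corner of a type 3 crossing loses $1/2$ at most twice, by R4.

Now let $T$ be an empty triangle. A recipient of kind (i) puts $T$ in a $K_4$, and this $K_4$ is unique as there are no 5-cycles. If $u$ and $u'$ were two such recipients, the five edges of the $K_4$ at $u$ or $u'$ would be simple. The sixth edge would be crossed by an edge at $u$ and by a different edge at $u'$, which is impossible.

A recipient $u$ of kind (iii) can be labelled so that $T=uu_1u_2$ and an edge $uw$ crosses $u_2u_3$. Since $u_1u_2u_3w$ is not a path, $w$ is adjacent to $u_2$. So $uu_2$ lies in three triangles. Then neither $uu_1$ nor $u_1u_2$ lies in a second triangle, as this would give a 5-cycle.

Together with (D), this shows that if $T$ has a recipient of kind (ii) or (iii), then exactly one edge $f$ of $T$ lies in a second triangle. So $T$ has no recipient of kind (i). Recipients of kind (iii) are ends of $f$. A recipient of kind (ii) is opposite to $f$ and has two wings. In its presence both other edges of $T$ have 3-faces on both sides, which excludes kind (iii). Hence $T$ loses at most 1.

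Next we check the poor vertices. If $q(u)=0$, then $u$ receives 3 by R3 and R6, and ends with positive charge. If $q(u)=1$, then $u$ needs 1. A bent link supplies this by R3. Without a bent link there are three cases.

\begin{itemize}
\item {\it There is no wing.} Then $s=3$ and some link is a crossing. The far end $w$ of its edge $uw$ is adjacent to neither $u_1$ nor $u_3$. So every such link has type 3 and gives $1/2$ by R4. If the other link is an empty triangle, it gives $1/2$ by R6.
\item {\it There is a wing and $|F_u|=4$.} By (D), the only link is not of type 3 or 4. So it is an empty triangle and gives 1 by R6.
\item {\it There is a wing and $F_u$ is big.} A wing that is not bent gives 1 by R5. Otherwise $s=2$ and there is only one wing, say next to $uu_1$. As $d(u)\ge4$, the link is a crossing on some edge $uw'$. The vertex $w'$ is not adjacent to $u_2$, since the wing is bent. So the link has type 3 and open corner $u_2w'$. Rules R4 and R5 give $1/2$ each.
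\end{itemize}

\step{5}{The case of equality.}
All final charges, including those of corners and angles, are nonnegative. So they are all zero. Hence there are no big faces, no vertex has $q(u)=0$, and every paying angle is used. No crossing has type 1, since (B) would give an unused paying angle.

Suppose that $q(u)=1$. A wing of $u$ would have to be bent, contrary to (D). So there are no wings and $s=3$. We may assume that an edge $uw$ crosses $u_1u_2$. The corner $u_1w$ is open, and $u_1u$, $u_1u_2$ form a fan at $u_1$. By (A), the edge after $u_1u_2$ at $u_1$ has a crossing of type 0. Thus $q(u_1)\ge3$.

The angle of $F_u$ at $u_1$ is not paying. Since $u_1$ ends with zero charge, $q(u_1)=3$ and the other two angles between its fans are paying and used. So the third fan at $u_1$ has only one crossed edge, and its crossing is bent or of type 3.

Write $F_u=u_1uu_3z$. The node $z$ is not a vertex, since $zu_1u_2uu_3$ would be a 5-cycle. So $z$ is the crossing in the third fan at $u_1$. This contradicts (A), because the node of $F_u$ opposite to $z$ is a vertex.

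Thus no vertex is poor, and R3--R6 are never applied. Consequently there are no paying angles and no empty triangles, and $q(u)=2$ for all $u$. No crossing is bent, since (A) would give a paying angle.

Suppose that an edge is bare at $u$, and apply Lemma~\ref{bare}. By~(\ref{P}), $b,d\notin N(u)$. If $s\ge2$, then $uu_1bdu_s$ is a 5-cycle. If $s=1$, the first edge $uw$ of the other fan crosses $u_1b$. This crossing is straight or of type 3, so its corner $wb$ is closed. Then $uwbdu_1$ is a 5-cycle. Hence there are no bare edges and no crossings of type 0. By (A), there are none of type 3.

Finally, suppose that a crossing of type 4 has ends $a,b,c,d$. They span $K_4$. Let $F$ be the face on the other side of the simple edge $ab$, and let $aw$ be the edge next to $ab$ on that side. As $d(a)\ge4$, the vertex $w$ is outside the $K_4$. We claim that $w$ and $b$ have a common neighbour other than $a$.

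If $aw$ is simple, then $F=bawy$. Here $y$ is a vertex, or a crossing with a short corner $wb$, and the claim follows. Let $aw$ have a crossing $y$. If $F=bay$, the corner of $y$ opposite to $ab$ is closed, and the fourth end of $y$ is a common neighbour. If $F=bayp$, then $y$ is straight, its corner $pw$ is closed, and $p$ is a common neighbour.

So two vertices of the $K_4$ are joined by a path of length 2 or 3 with inner vertices outside it. This gives a 5-cycle.

Therefore all crossings are straight and the drawing is tight. By Lemma~\ref{struct}, $G$ is bipartite, a contradiction.
\end{proof}

\subsection{The end of the proof of the bounds}

Let $G$ satisfy the hypothesis of Theorem~\ref{extr}. By Lemmas~\ref{tf} and~\ref{five}, $e(G)\le3v(G)-8$. In the case of equality, $G$ is the 4-cycle $B(2,1,0)$ or has a tight drawing. By Lemma~\ref{struct}, it is some $B(k,m,t)$. Its order $2km$ is even. It is not 6, since no $t$ is allowed for $k=3$, $m=1$. Hence $e(G)\le\beta(v(G))$.

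The bound $3v-10$ in Theorem~\ref{nonbip} is Lemma~\ref{stab}. For $v=6,7,8$ the bound $\lfloor(v-1)^2/4\rfloor+1$ from~\cite{E} equals $3v-11$.

\section{Extremal examples}

\step{1}{Bipartite graphs.}
Draw $m$ nested cycles of length $2k$, and fill the regions with rings and strips as in Lemma~\ref{struct}. We obtain an almost planar drawing of $B(k,m,t)$ with
$$2km+4k(m-1)+4(k-2)=3\cdot2km-8$$
edges. This completes the proof of Theorem~\ref{extr}.

That $\beta(v)$ is attained by bipartite graphs is known from~\cite{K}. In our notation, take $B(v/2,1,2)$ for even $v\ge8$. For odd $v\ge9$, add to such a graph a vertex joined to the ends of a short corner. For $4\le v\le7$, take the subgraphs $K_{2,2}$, $K_{2,3}$, $K_{3,3}$, $K_{3,4}$ of $K_{4,4}=B(4,1,2)$.

\step{2}{Graphs without long cycles.}
Write $v-1=5j+i$ with $0\le i\le4$. Glue $j$ copies of $K_6$ and one copy of $K_{i+1}$ at a common vertex. Since $K_6$ is almost planar, so is this graph. It has no cycles longer than 6, and it has $15j+\binom{i+1}2\ge3v-6$ edges. This completes the proof of Theorem~\ref{main}.

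\step{3}{Non-bipartite graphs without triangles.}
For $v=5,6,7,8$, subdivide one edge of $K_{2,2}$, $K_{2,3}$, $K_{3,3}$, $K_{3,4}$. We get 5, 7, 10 and 13 edges, as required.

For larger $v$, start with the graph on $\mathbb Z_5\times\{1,\dots,m\}$, $m\ge2$, in which $(i,a)$ is adjacent to $(i\pm1,b)$ whenever $|a-b|\le1$. Its layers are drawn as nested pentagons with rings between them, and its deficiency is 10. Let $w_0\dots w_4$ be the first or the last layer, and let $u_0\dots u_4$ be the neighbouring layer. The following operations preserve almost planarity and deficiency.

{\it Contraction.} Delete the edges $w_4u_0$ and $w_0u_4$, and contract $w_4w_0$. We lose one vertex and three edges.

{\it Splitting $w_i$.} Replace $w_i$ by adjacent vertices $w_i'$ and $w_i''$. The first inherits the edges to $w_{i-1},u_{i-1}$, and the second those to $w_{i+1},u_{i+1}$. In the resulting hexagonal face add the crossing edges $w_i'w_{i+2}$ and $w_i''w_{i-2}$. We gain one vertex and three edges.

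For $m\ge3$, apply at most one operation to each of the two extreme layers. This gives all orders from $5m-2$ to $5m+2$. For $m=2$, at most one operation gives the orders 9, 10 and 11. Splitting both $w_0$ and $u_2$ gives the order 12.

In all these graphs each layer is triangle-free, and the neighbours of a vertex in another layer are non-adjacent. So there are no triangles. An unchanged layer is a 5-cycle, and for order 12 there is the 5-cycle $u_0w_1w_2w_3w_4$. This completes the proof of Theorem~\ref{nonbip}.

\section{On drawings with right angle crossings}\label{rac}

A {\it RAC graph} is a graph with a straight-line plane drawing in which edges cross only at right angles. An edge may have many crossings. Angelini et al.~\cite{A} proved that a bipartite RAC graph has at most $3v-7$ edges. They also constructed bipartite RAC graphs with $3v-9$ edges for infinitely many $v$. Our count shows that their construction is optimal, even among triangle-free graphs.

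\begin{thm}
A triangle-free RAC graph on $v\ge5$ vertices has at most $3v-9$ edges.
\end{thm}

\begin{proof}
For $v=5$ use Mantel's theorem. By induction we may assume that the graph $G$ is connected and $\delta(G)\ge4$. Define faces, fans and $q(u)$ as before.

The outer face contains at least three vertices of $G$, namely those of the convex hull. So it is not a 3-face. A bounded 3-face has at most one right angle. Hence every 3-face has exactly one crossing, and its hypotenuse is a simple edge. The proof of~(\ref{id}) therefore applies.

A segment from a vertex to a crossing cannot have 3-faces on both sides, since this would give a triangle in $G$. So each fan has at most one simple edge and at most three edges. Thus $q(u)\ge2$ for all $u$, and $\df(G)\ge8$.

Suppose that $\df(G)=8$. Then $q(u)=2$ for all $u$, and the outer boundary is a quadrangle $Q$ with at most one crossing. Let two simple edges of $Q$ meet at $p$. Both fans at $p$ begin with a simple edge, so each has exactly two edges. It follows that every simple edge of $Q$ is the hypotenuse of a 3-face.

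If $Q$ has no crossing, the acute angles of these four 3-faces add up to $2\pi$, which is the angle sum of $Q$. This leaves no room for the second angle counted by $q(p)$.

If $Q$ has a crossing, its interior angle there is $3\pi/2$. The other three angles of $Q$ add up to $\pi/2$. But they contain the acute angles of two 3-faces, whose sum is $\pi$. Both cases are impossible, so $\df(G)\ge9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} P.~Angelini, M.\,A.~Bekos, M.~Kaufmann, M.~Pfister, T.~Ueckerdt, {\it Beyond-planarity: Tur\'an-type results for non-planar bipartite graphs}, ISAAC 2018, LIPIcs {\bf 123}, article 28; arXiv:1712.09855.

\bibitem{B} M.\,A.~Bekos, P.~Bose, A.~B\"ungener, V.~Dujmovi\'c, M.~Hoffmann, M.~Kaufmann, P.~Morin, S.~Odak, A.~Weinberger, {\it On $k$-planar graphs without short cycles}, J. Graph Algorithms Appl. {\bf 29} (2025), no.~3, 1--22.

\bibitem{CPS} J.~Czap, J.~Przyby{\l}o, E.~\v{S}krabu\v{l}\'akov\'a, {\it On an extremal problem in the class of bipartite $1$-planar graphs}, Discuss. Math. Graph Theory {\bf 36} (2016), 141--151.

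\bibitem{E} P.~Erd\H{o}s, {\it On a theorem of Rademacher--Tur\'an}, Illinois J. Math. {\bf 6} (1962), 122--127.

\bibitem{FG} Z.~F\"uredi, D.\,S.~Gunderson, {\it Extremal numbers for odd cycles}, Combin. Probab. Comput. {\bf 24} (2015), 641--645.

\bibitem{HOD} Y.~Huang, Z.~Ouyang, F.~Dong, {\it On the sizes of bipartite $1$-planar graphs}, Electron. J. Combin. {\bf 28} (2021), no.~2, P2.22.

\bibitem{K} D.\,V.~Karpov, {\it An upper bound on the number of edges in an almost planar bipartite graph}, J. Math. Sci. {\bf 196} (2014), 737--746; arXiv:1307.1013.

\bibitem{KK} M.~Kaufmann, B.~Klemz, K.~Knorr, M.\,M.~Reddy, F.~Schr\"oder, T.~Ueckerdt, {\it The density formula: one lemma to bound them all}, arXiv:2311.06193.

\bibitem{PT} J.~Pach, G.~T\'oth, {\it Graphs drawn with few crossings per edge}, Combinatorica {\bf 17} (1997), 427--439.

\bibitem{ZHD} L.~Zhang, Y.~Huang, F.~Dong, {\it Extremal $1$-planar graphs without $k$-cliques}, arXiv:2604.21589.

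\end{thebibliography}
\end{document}
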